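# Hole probability of hyperbolic Gaussian analytic functions with intensity $L\ge 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that the hyperbolic Gaussian analytic function of intensity $L$ has no zero in the disk of radius $r$ is known exactly when $L=1$. For $L>1$, only the leading order of its logarithm as $r\to1$ has been available. We determine the logarithm up to and including the term of order $(1-r)^{-1}$, uniformly for $L$ in bounded subsets of $[1,\infty)$, and more generally for a class of Gaussian Taylor series with non-decreasing coefficients. For $L>1$ the expansion has five terms, and the last is independent of $L$. The passage from $L=1$ to $L>1$, a question raised by Buckley, Nishry, Peled and Sodin, is governed by a dilogarithm. The proof starts from the factorisation of a radially symmetric Coulomb gas with a hard wall, and carries it over to zeros which are not determinantal.

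## 1 Introduction

### 1.1 Hard walls and holes in random zeros

In 2005 Peres and Virág [17] found an exactly solvable model of random zeros. Let $\xi_0,\xi_1,\dots$ be independent standard complex Gaussian variables. The zeros of $F_1(z)=\sum\xi_kz^k$ form a determinantal process in the unit disk. The probability $\mathcal P(r)$ that none lies in $|z|\le r$ is

$$\mathcal P(r)=\prod_{k\ge1}(1-r^{2k})=\exp\Big(-\frac{\pi^2+o(1)}{12(1-r)}\Big),\qquad r\to1. \tag{1.1}$$

This product has a Coulomb gas explanation. The zeros of $F_1$ are the large $M$ limit of a gas of $M$ charges at $\beta=2$, held in the unit disk by a hard wall [12, 19], and the hole acts as a second wall. For any radial weight $w$, with $\Delta$ the Vandermonde determinant,

$$\frac1{M!}\int_{\mathbb C^M}|\Delta(z)|^2\prod_i w(|z_i|)\frac{d^2z_i}{\pi}=\prod_{j=0}^{M-1}u_j,\qquad u_j=2\int_0^\infty t^{2j+1}w(t)\,dt. \tag{1.2}$$

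Allard, Forrester, Lahiry and Shen [2] used (1.2) to expand the free energy of radial gases with a hard wall. They cut $\sum\log u_j$ at the index where the wall begins to be felt, treat a window about that index separately, and apply the Euler–Maclaurin formula. The window produces constants which do not depend on the potential. The strategy goes back to Forrester [8]; see also [5, 6].

The series $F_1$ belongs to the family of hyperbolic Gaussian analytic functions

$$F_L(z)=\sum_{k\ge0}a_k\xi_kz^k,\qquad a_k^2=\frac{L(L+1)\cdots(L+k-1)}{k!},\quad L>0. \tag{1.3}$$

Their zeros are invariant in law under the isometries of the hyperbolic disk, but are not determinantal unless $L=1$ [9]. Buckley, Nishry, Peled and Sodin [3] proved that for $L>1$

$$-\log\mathcal P(r)=\frac{(L-1)^2+o(1)}{4}\,\frac1{1-r}\log^2\frac1{1-r}. \tag{1.4}$$

To this order the answer is $S(r)=\sum_k\log_+(a_k^2r^{2k})$, the function which Nishry [15] identified for entire series following Sodin and Tsirelson [18].

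Formulas (1.1) and (1.4) do not match as $L\downarrow1$, and the method of [3] does not recover the constant in (1.1). Its authors ask how the hole probability behaves near the transition at $L=1$, for instance when $a_k$ is slowly varying. More recent studies concern entire functions [7] or the determinantal case [1]. To our knowledge (1.4) has remained the best result for $L>1$.

Here we show that one product formula gives $\log\mathcal P(r)$, with error $o((1-r)^{-1})$, throughout the range $L\ge1$.

### 1.2 Description of the model

Let $F(z)=\sum a_k\xi_kz^k$ with $a_0=1$, and let $\mathcal P(r)$ be the probability that $F$ has no zero in $|z|\le r$. Put $\phi_k=\log a_k^2$. We assume, for some constant $B\ge1$, that

$$\phi\ \text{is concave},\qquad 0\le\phi_k-\phi_{k-1}\le\frac Bk\min\Big(1,\frac{1+\phi_k}{\log(k+1)}\Big)\quad(k\ge1). \tag{1.5}$$

The coefficients (1.3) with $1\le L\le B$ satisfy (1.5). Indeed $\phi_k-\phi_{k-1}=\log(1+(L-1)/k)$ lies between $(L-1)/(Bk)$ and $(L-1)/k$, so that $L-1\le B\phi_k/\log(k+1)$. Another example is $a_k^2=(k+1)^b\log^\gamma(k+e)$ with $b,\gamma\ge0$.

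The large parameter $N$ is defined by

$$q=r^2=e^{-1/N},\qquad T=\log N,\qquad \tau=\log\log N,\qquad N_1=\lceil N\rceil .$$

Thus $N=\frac1{2(1-r)}+O(1)$. Unless stated otherwise, constants depend only on $B$, and $N$ is larger than such a constant.

A *profile* is a positive, exponentially decaying sequence $s=(s_k)$ with $s_0=1$. We write $\mathbb P_s$ for the law of $f(z)=\sum c_kz^k$, where the $c_k$ are independent centred complex Gaussians of variance $s_k$. Let $H_\rho$ be the event that $f$ has no zero in $|z|\le\rho$. Then $\mathcal P(r)=\mathbb P_s(H_1)$ for $s_k=a_k^2q^k$.

## 2 Main results

The role of $\sum\log u_j$ is played by

$$\mathcal S(r):=\sum_{k\ge1}\log\Big(1+\frac{a_k^2q^k}{1-q^k}\Big)=\sum_{k\ge1}\log(1-q^k+a_k^2q^k)+\Theta(N), \tag{2.1}$$

where

$$\Theta(N):=-\sum_{k\ge1}\log(1-e^{-k/N})=\frac{\pi^2}6N+O(T). \tag{2.2}$$

The estimate in (2.2) follows by comparing the sum with its integral. The summands on the right of (2.1) are non-negative, since $a_k\ge1$.

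### 2.1 General case

**Theorem 2.1.** *Uniformly over all sequences satisfying (1.5), as $r\to1$,*

$$-\log\mathcal P(r)=\mathcal S(r)+O\Big(N\,\frac{(\log\log N)^3}{\log N}\Big).$$

**Example 2.2.** For $L=1$, the quantity $e^{-\mathcal S(r)}$ is the product (1.1). More generally, the error vanishes whenever $a_1=a_2=\cdots$; see Proposition 3.1.

### 2.2 Hyperbolic case: $L>1$

**Theorem 2.3.** *Fix $L>1$, and put $b=L-1$ and $Y=b\log N-\log\Gamma(L)$. Then for $F_L$, as $r\to1$,*

$$-\log\mathcal P(r)=N\Big[\frac{Y^2}2+bY\log Y-bY+\frac{b^2}2(\log Y)^2+\frac{\pi^2}3+O\Big(\frac{(\log Y)^3}Y\Big)\Big].$$

*Equivalently,*

$$-\log\mathcal P(r)=S(r)+\frac1{1-r}\Big[\frac{\pi^2}6+O\Big(\frac{\tau^3}T\Big)\Big]. \tag{2.3}$$

*The implied constants depend on $L$.*

**Example 2.4.** For $F_2(z)=\sum\sqrt{k+1}\,\xi_kz^k$ we have $b=1$ and $Y=T$, so

$$-\log\mathcal P(r)=N\big[\tfrac12T^2+T\tau-T+\tfrac12\tau^2+\tfrac{\pi^2}3+o(1)\big].$$

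The first term is (1.4).

### 2.3 Transition case: $L\downarrow1$ and slowly varying coefficients

Recall that $-\mathrm{Li}_2(-x)=\int_0^\infty\log(1+xe^{-y})\,dy$.

**Theorem 2.5.** *Assume (1.5), and put $\Lambda=a_{N_1}^2$. Then, uniformly,*

$$-\log\mathcal P(r)=N\Big[\frac{\pi^2}6-\mathrm{Li}_2(1-\Lambda)+O\Big(\frac{\tau(\tau+\log\Lambda)^2}T\Big)\Big].$$

**Example 2.6.**

1. Take $F_L$ with $L=1+\lambda/\log N$ and $\lambda\ge0$ fixed. Then $\log\Lambda=\lambda+O(1/T)$, and
$$-(1-r)\log\mathcal P(r)\to\frac{\pi^2}{12}-\frac12\mathrm{Li}_2(1-e^\lambda).$$
At $\lambda=0$ this is (1.1). For large $\lambda$ it equals $\lambda^2/4+\pi^2/6+o(1)$, in agreement with (1.4) and (2.3).
2. For $a_k^2=\log^\gamma(k+e)$ with $\gamma>0$, we get $-\log\mathcal P(r)=N\big[\frac{\gamma^2}2\tau^2+\frac{\pi^2}3+o(1)\big]$.

### 2.4 Discussion

The constant in (2.3) is twice that in (1.1). One half comes from $\Theta(N)$. The other half comes from the window about the index where $a_k^2r^{2k}$ falls below 1, which is the counterpart of the window in [2].

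We compare the profile $a_k^2q^k$ with geometric profiles, for which (1.2) applies. For $L\neq1$ the two laws are mutually singular, so no global change of measure is available. Adding independent noise to the high coefficients avoids this, but the noise can create zeros where $|f|$ is small. Proposition 4.3 combines the two devices. It changes the measure only on a finite-dimensional subspace attached to the arcs where $|f|$ is small, and adds the rest as noise. Proposition 3.2 shows that such arcs are rare enough to pay for this.

Monotonicity of $a_k$ is used in an essential way. We make no claim about the approach to $L=1$ from below, or about terms smaller than the stated errors.

## 3 Exact results for geometric profiles

In this section $N\ge2$ and $\Lambda\ge1$ are arbitrary. Let $g_0=1$ and $g_k=\Lambda q^k$ for $k\ge1$, and put $\mathbb Q=\mathbb P_g(\,\cdot\mid H_1)$. The correlation functions of the unconditioned zeros were found by Katori and Shirai [10].

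Under $\mathbb P_g$, the function $f/\sqrt\Lambda$ has the law of $F_1(\sqrt q\,z)$ reweighted by

$$\Lambda\,e^{-(\Lambda-1)|\xi_0|^2}. \tag{3.1}$$

Let $z_0,\dots,z_{M-1}$ have density $\pi^{-M}|\Delta|^2$ in the unit disk, and set

$$F^{(M)}(z)=\sqrt M\prod_i\frac{z-z_i}{1-\bar z_iz}.$$

By Proposition A.1, $F^{(M)}\to F_1$ in law. Almost surely $F_1$ has no zero on $|z|=\sqrt q$. By Hurwitz's theorem, the indicator of the hole is therefore almost surely continuous at the limit.

### 3.1 The hole probability

The following can also be extracted from the results of [17] on the moduli of the zeros.

**Proposition 3.1.** *We have*

$$-\log\mathbb P_g(H_1)=\sum_{k\ge1}\log(1-q^k+g_k)+\Theta(N). \tag{3.2}$$

*Under $\mathbb Q$, the variable $|c_0|^2$ is distributed as $\sum_{k\ge0}\pi_kE_k$, where the $E_k$ are independent exponential variables of mean 1 and*

$$q^k\le\pi_k:=\frac{\Lambda q^k}{1+(\Lambda-1)q^k}\le\min(1,\Lambda q^k).$$

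*Proof.* Let $\mathbf 1$ denote the indicator that there is no zero in $|z|\le\sqrt q$. For an integer $j\ge0$, formula (1.2) gives

$$\mathbb E\big[|F^{(M)}(0)|^{2j}\mathbf 1\big]=M^j\prod_{k=1}^M\frac k{k+j}(1-q^{k+j}).$$

Without the indicator the moment is at most $j!$, which gives uniform integrability. Hence $\mathbb E[|\xi_0|^{2j}\mathbf 1]=j!\prod_{k\ge1}(1-q^{k+j})$.

Summing by Euler's $q$-exponential identity,

$$\mathbb E\big[e^{-\lambda|\xi_0|^2}\mathbf 1\big]=\frac{\prod_{k\ge1}(1-q^k)}{\prod_{k\ge0}(1+\lambda q^k)}$$

for $|\lambda|<1$, and for all $\lambda>-1$ by analytic continuation. By (3.1), the choice $\lambda=\Lambda-1$ gives (3.2). The choice $\lambda=\Lambda-1+t\Lambda$ gives $\mathbb E_{\mathbb Q}e^{-t|c_0|^2}=\prod_{k\ge0}(1+t\pi_k)^{-1}$. ∎

### 3.2 Exponential moments

On $H_1$ write $\log(f(z)/c_0)=\sum_{j\ge1}\ell_jz^j$.

**Proposition 3.2.** *For every Borel function $\Psi\ge0$ and every exponentially decaying sequence $(h_j)$,*

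$$\mathbb E_{\mathbb Q}\Big[\Psi(|c_0|^2)\,e^{2\operatorname{Re}\sum h_j\ell_j}\Big]\le\exp\Big(\sum_{j\ge1}\frac{1-q^j}j|h_j|^2\Big)\,\mathbb E_{\mathbb Q}\Psi(|c_0|^2). \tag{3.3}$$

Expansions in Schur functions of the kind used below are familiar from the theory of Toeplitz determinants [4].

*Proof.* By (3.1) we may take $\Lambda=1$. By Fatou's lemma we may assume that only finitely many $h_j$ are non-zero. We first prove (3.3) for $f(z)=F^{(M)}(\sqrt q\,z)$ conditioned on $H_1$.

Expanding the logarithm of each factor gives $\ell_j=-\frac{q^{j/2}}j\sum_i(z_i^{-j}-\bar z_i^{\,j})$. Therefore $e^{2\operatorname{Re}\sum h_j\ell_j}=\prod_i|e^{\varphi(z_i)}|^2$, where

$$\gamma_j=-\frac{h_jq^{j/2}}j,\qquad\varphi_-(z)=\sum_j\gamma_jz^{-j},\qquad\varphi(z)=\varphi_-(z)-\sum_j\bar\gamma_jz^j.$$

Expand

$$\Delta(z)\prod_ie^{\varphi(z_i)}=\sum_\kappa C_\kappa\det[z_i^{\kappa_j}],$$

where the sum is over integers $\kappa_0<\dots<\kappa_{M-1}$. Since $|e^\varphi|=1$ on the unit circle $\mathbb T$, the functions $z^ie^\varphi$ with $0\le i<M$ are orthonormal in $L^2(\mathbb T)=\ell^2(\mathbb Z)$. Thus $|C_\kappa|^2$ is the determinantal probability measure $\mathbf P^{V_M}$ associated with their span $V_M$.

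The weight $w=\Psi(|c_0|^2)\mathbf 1_{H_1}$ is a symmetric function of the moduli $|z_i|$, supported where all $q<|z_i|^2<1$. Integrating over the angles,

$$\int|\Delta|^2\prod_i|e^{\varphi(z_i)}|^2\,w=M!\sum_\kappa|C_\kappa|^2\int\prod_i|z_i|^{2\kappa_i}\,w\le\Big(\sum_\kappa|C_\kappa|^2q^{-D(\kappa)}\Big)\int|\Delta|^2\,w. \tag{3.4}$$

Here $D(\kappa)=\sum_i(i-\kappa_i)_+$, and we used $|z_i|^{2\kappa_i}\le q^{-(i-\kappa_i)_+}|z_i|^{2i}$.

The function $D$ makes sense for any set of integers that is bounded below, and it increases when points are added. Moreover $V_M\subset V:=e^{\varphi_-}H^2$, where $H^2$ is the Hardy space. By Theorem A.2, the sum in (3.4) is at most the expectation of $q^{-D}$ under $\mathbf P^V$.

The measure $\mathbf P^V$ is a Schur measure [16], as we now recall. The projections onto $e^{\varphi_-}\operatorname{span}\{1,\dots,z^{J-1}\}$ converge strongly to the projection onto $V$ as $J\to\infty$. For finite $J$, the probability of $\kappa$ is proportional to $|\det[t_{j-\kappa_i}]_{i,j<J}|^2$, where $e^{\varphi_-}=\sum_{l\ge0}t_lz^{-l}$. By the Jacobi–Trudi formula this is $|\mathsf s_\mu|^2$. Here $\mu_{i+1}=i-\kappa_i$ must form a partition, and $\mathsf s_\mu$ is the Schur function with power sums $j\gamma_j$.

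So under $\mathbf P^V$ the partition $\mu$ has probability proportional to $|\mathsf s_\mu|^2$, and $D=|\mu|$. Cauchy's identity [14, §I.4] reads $\sum_\mu y^{|\mu|}|\mathsf s_\mu|^2=\exp\sum_jjy^j|\gamma_j|^2$. The expectation of $q^{-D}$ is therefore

$$\exp\sum_jj(q^{-j}-1)|\gamma_j|^2=\exp\sum_j\frac{1-q^j}j|h_j|^2.$$

For bounded continuous $\Psi$, let $M\to\infty$, using Fatou's lemma on the left of (3.3). The result is an inequality between two finite measures in the variable $|c_0|^2$, so it extends to Borel $\Psi$. ∎

**Corollary 3.3.**

(a) *For every integer $J\ge1$, we have $\mathbb E_{\mathbb Q}\sum_{k=1}^J|c_k|^2\le eJ(2+\log\Lambda)$.*

(b) *For finitely many points $|w_i|<1$ and numbers $\lambda_i\ge0$ with sum $\nu$,*

$$\mathbb E_{\mathbb Q}\prod_i\Big(\frac N{|f(w_i)|^2}\Big)^{\lambda_i}\le\exp\Big(2\nu+\frac{\nu^2}N+\sum_{i,j}\lambda_i\lambda_j\log\Big|\frac{1-qw_i\bar w_j}{1-w_i\bar w_j}\Big|\Big).$$

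*Proof.* (a) Proposition 3.1 gives $\mathbb E_{\mathbb Q}|c_0|^2\le N(2+\log\Lambda)$. Apply (3.3) with $h_j=w^j$ and $\Psi(x)=x$, and average over $|w|^2=y$. After subtracting the term $k=0$, this gives

$$\mathbb E_{\mathbb Q}\sum_{k\ge1}|c_k|^2y^k\le\frac{(1-q)y}{1-y}\,\mathbb E_{\mathbb Q}|c_0|^2.$$

Now take $y=e^{-1/J}$.

(b) Apply (3.3) with $h_j=-\sum_i\lambda_iw_i^j$ and $\Psi(x)=(N/x)^\nu$. It remains to bound $\mathbb E_{\mathbb Q}\Psi$. Let $J=\lceil\nu+N+1\rceil$. Then $|c_0|^2$ stochastically dominates $q^J(E_0+\dots+E_{J-1})$, so

$$\mathbb E_{\mathbb Q}|c_0|^{-2\nu}\le q^{-J\nu}\frac{\Gamma(J-\nu)}{\Gamma(J)}\le e^{2\nu+\nu^2/N}N^{-\nu}.\qquad∎$$

## 4 Small values and change of profile

Introduce the scales

$$K=C_0\tau,\qquad\eta=\frac1{NT^4},\qquad\rho_1=1-\eta,\qquad\rho_2=\rho_1-\frac\eta{T^2}.$$

The absolute constant $C_0\ge10$ is fixed in Lemma 4.2.

Divide $\mathbb T$ into $N_1$ equal closed arcs $I$. Choose sets $G_I\subset\rho_2I$ of at most $8T^6$ points, such that every point of $\rho_1I$ is within $2\eta/T^2$ of $G_I$.

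For $f\in H_1$, the *depth* $X_I(f)$ is the least integer $X_I\ge0$ such that

$$|f|^2\ge Ne^{-K/2-X_I}\quad\text{on }\rho_1I. \tag{4.1}$$

For a vector $X=(X_I)$ of non-negative integers, put $|X|^2=\sum X_I^2$. Let $\mathcal D_X$ be the event that, for every $I$ with $X_I\ge1$, some $w\in G_I$ satisfies

$$\log\frac N{|f(w)|^2}\ge y_I:=\frac{K/2+X_I}4.$$

Finally, let $\mathcal B$ be the event that $|f|^2\le Ne^{T^2/4}$ on the unit disk. If $s_k\le N^Ce^{-k/(2N)}$ for all $k$, then

$$\mathbb P_s(\mathcal B^c)\le e^{-N^3}, \tag{4.2}$$

because $\mathcal B$ holds as soon as $|c_k|\le(N^2+k)\sqrt{s_k}$ for every $k$.

### 4.1 Small values

Shrinking the disk in order to use Harnack-type bounds is a device taken from [3, 18].

**Lemma 4.1.** *Let $f\in H_1\cap\mathcal B$, and let $v$ be holomorphic in the unit disk with $|v|\le|f|/2$ on $|z|=\rho_1$. Then $f+v\in H_{\rho_1}\cap\mathcal D_{X(f)}$.*

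*Proof.* By the maximum principle, $|v|\le|f|/2$ throughout $|z|\le\rho_1$. In particular $f+v\in H_{\rho_1}$.

If $X_I\ge1$, some $z\in\rho_1I$ has $d:=\log(N/|f(z)|^2)>K/2+X_I-1$. The function $T^2/4+\log(N/|f|^2)$ is harmonic and non-negative in the disk of radius $\eta$ about $z$. At the nearest point $w\in G_I$, Harnack's inequality gives

$$\log\frac N{|f(w)|^2}\ge\Big(1-\frac4{T^2}\Big)d-1\ge\frac d2-1.$$

Replacing $f$ by $f+v$ loses at most $\log(9/4)$, and what remains exceeds $y_I$. ∎

**Lemma 4.2.** *There are absolute constants $C_0$ and $c>0$ with the following property. Let $\rho\in\{\rho_1,1\}$, and suppose that $g_k\rho^{2k}=\Lambda e^{-k/N'}$ for $k\ge1$, with $\Lambda\ge1$ and $N/2\le N'\le2N$. Then*

$$\sum_Xe^{c|X|^2/\tau}\,\mathbb P_g(\mathcal D_X\mid H_\rho)\le e^{N/T^2}.$$

*Proof.* Choose one point $w_I\in G_I$ for each $I$ with $X_I\ge1$. We apply Corollary 3.3(b) to $f(\rho z)$, with $N'$ in place of $N$ and $q'=e^{-1/N'}$.

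We have $w_I\bar w_{I'}/\rho^2=\varrho e^{i\theta}$ with $|\theta|\le\pi$ and $1/(NT^6)\le1-\varrho\le1/N$. The corresponding logarithm in the corollary equals

$$\frac12\log\frac{(1-q'\varrho)^2+4q'\varrho\sin^2(\theta/2)}{(1-\varrho)^2+4\varrho\sin^2(\theta/2)}\le\frac12\log\Big(1+\frac C{T^{-12}+N^2\theta^2}\Big).$$

The right side is $O(\tau)$ for equal or adjacent arcs, and $O(j^{-2})$ for arcs that are $j\ge2$ steps apart. Its row sums are therefore $O(\tau)$. Also $\nu^2/N'\le3\sum\lambda_I^2$. Hence, with $C_1$ absolute,

$$\mathbb E_g\Big[\prod_I\big(N/|f(w_I)|^2\big)^{\lambda_I}\,\Big|\,H_\rho\Big]\le\exp\sum_I\big(3\lambda_I+C_1\tau\lambda_I^2\big).$$

Take $\lambda_I=y_I/(4C_1\tau)$ and note that $y_I\ge6$. Markov's inequality and a union bound over the points $w_I$ give

$$\mathbb P_g(\mathcal D_X\mid H_\rho)\le\prod_{I:\,X_I\ge1}8T^6e^{-y_I^2/(16C_1\tau)}.$$

Now $16y_I^2\ge K^2/4+X_I^2$. Choose $C_0\ge10$ with $C_0^2\ge10240\,C_1$, and put $c=1/(512C_1)$. Each factor is then at most $T^{-3}e^{-2cX_I^2/\tau}$. The sum in the lemma is at most $(1+C\sqrt\tau\,T^{-3})^{N_1}\le e^{N/T^2}$. ∎

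### 4.2 Increasing the variances

**Proposition 4.3.** *Let $m\ge1$ be an integer and $\varepsilon>0$. Let $s,s'$ be profiles with $s_k\le s'_k$ for all $k$, and suppose that for $k>m$*

$$s'_k\le\exp\Big(1-K-\frac{k-m}{2N}\Big),\qquad\log\frac{s'_k}{s_k}\le\varepsilon\Big(1+\frac{k-m}N\Big). \tag{4.3}$$

*Then for every $X$ and every event $A\subset H_1\cap\mathcal B\cap\{X(f)=X\}$,*

$$\mathbb P_s(A)\le2e^{4000\,\varepsilon|X|^2}\Big(\prod_{k=1}^m\frac{s'_k}{s_k}\Big)\,\mathbb P_{s'}(H_{\rho_1}\cap\mathcal D_X).$$

*Proof.* If $f$ has law $\mathbb P_s$, then $f+\sum_k\sqrt{s'_k-s_k}\,\zeta_kz^k$ has law $\mathbb P_{s'}$, where the $\zeta_k$ are new independent standard complex Gaussians. We split this noise into two independent parts.

**Splitting of the noise.** For $j\ge0$ let

$$\mathcal K_j=\{k:(2^j-1)N_1<k-m\le(2^{j+1}-1)N_1\}.$$

Let $\chi_j$ be the part of the noise with $k\in\mathcal K_j$. We can write $\chi_j(\rho_1e^{i\theta})=e^{i\theta\min\mathcal K_j}\,p_j(\theta)$, where $p_j$ is a trigonometric polynomial with frequencies in $[0,d_j)$ and $d_j=2^jN_1$.

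For each arc $I$ with $X_I\ge2^j/4$, impose the condition that $p_j$ vanish to order $R_I=100X_I$ at the midpoint of $I$. These are linear conditions on $\zeta^{(j)}=(\zeta_k)_{k\in\mathcal K_j}$. Let $\Pi_j$ be the orthogonal projection onto the orthogonal complement of their solution space. Then

$$\operatorname{rank}\Pi_j\le\sum_{I:\,X_I\ge2^j/4}100X_I,$$

and only finitely many $\Pi_j$ are non-zero.

Write $\chi_j=\chi'_j+\chi''_j$, where the two terms are built from $\Pi_j\zeta^{(j)}$ and $(1-\Pi_j)\zeta^{(j)}$. They are independent. The trigonometric polynomial $p''_j$ associated with $\chi''_j$ satisfies all the vanishing conditions.

**The finite-dimensional part.** Let $\mathbb P^*$ be the law of the sum of $f$, the noise with $k\le m$, and all the $\chi'_j$. For centred complex Gaussian vectors with covariances $\Sigma\le\Sigma^*$, the first density is at most $\det\Sigma^*/\det\Sigma$ times the second.

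On the block $\mathcal K_j$, the matrix $\Sigma^{-1/2}\Sigma^*\Sigma^{-1/2}$ has at most $\operatorname{rank}\Pi_j$ eigenvalues different from 1. By (4.3), each is at most $\max_{\mathcal K_j}s'_k/s_k\le e^{5\cdot2^j\varepsilon}$. The sum of $2^j$ over $2^j\le4X_I$ is at most $8X_I$. Therefore

$$\mathbb P_s(A)\le e^{4000\,\varepsilon|X|^2}\Big(\prod_{k=1}^m\frac{s'_k}{s_k}\Big)\,\mathbb P^*(A). \tag{4.4}$$

**The remaining part.** Put $v=\sum_j\chi''_j$. By (4.3), the variance of $p''_j(\theta)$ is at most $CNe^{-K-2^j/2}$.

By Bernstein's inequality, $\sup|p''_j|$ is at most twice the maximum of $|p''_j|$ over $8d_j$ equally spaced points. A union bound with Gaussian tails shows that, with probability at least $1/2$,

$$\sup|p''_j|^2\le CN(j+T)e^{-K-2^j/2}\qquad\text{for all }j. \tag{4.5}$$

Assume (4.5), and fix an arc $I$.

- If $X_I<2^j/4$, then $e^{-2^j/4}\le e^{-X_I}$.
- If $X_I\ge2^j/4$, then $R_I\ge e^2\pi2^j$. Taylor's formula and Bernstein's inequality give, on $I$,
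$$|p''_j|\le\frac{(\pi2^j)^{R_I}}{R_I!}\sup|p''_j|\le e^{-R_I}\sup|p''_j|.$$

In both cases $|p''_j|^2\le CN(j+T)e^{-K-2^j/4-X_I}$ on $I$. Summing the square roots over $j$, and using $e^{K/2}\ge T^5$, we obtain

$$|v|^2\le CNTe^{-K-X_I}\le\tfrac14Ne^{-K/2-X_I}\qquad\text{on }\rho_1I.$$

Let $f^*$ have law $\mathbb P^*$ and be independent of $v$, so that $f^*+v$ has law $\mathbb P_{s'}$. If $f^*\in A$ and (4.5) holds, then (4.1) gives $|v|\le|f^*|/2$ on $|z|=\rho_1$. Lemma 4.1 now yields $\mathbb P_{s'}(H_{\rho_1}\cap\mathcal D_X)\ge\frac12\mathbb P^*(A)$. Combine this with (4.4). ∎

## 5 Proof of Theorem 2.1: general case

From now on $s_k=a_k^2q^k$. Let $n_0=\lceil N/T^3\rceil$, and let $n$ be the least integer $n\ge n_0$ with $s_n\le1$. The window is $[n_-,n_+]$, where

$$n_-=\max(n_0,\,n-\lceil KN\rceil),\qquad n_+=n+\lceil KN\rceil.$$

### Estimates about the window

Since $\log s_k$ is concave and vanishes at 0, we have $\phi_k\le k/N$ for $k\ge n$. If $n>n_0$, then also $\phi_n\ge(n-1)/N$. From $\phi_k\le B(1+\log k)$ we get $n_+\le CNT$, and so $\phi_{n_+}\le CT$.

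Next, $1+\phi_{n_+}\le2n_+/N$, so (1.5) gives

$$\phi_k-\phi_j\le\frac{Cn_+}{NT}\log\frac kj\qquad(n_0\le j\le k\le n_+). \tag{5.1}$$

If $n\ge3KN$, then $\log(n_+/n_-)\le CKN/n_+$. Otherwise $n_+\le5KN$, and we use $\log(n_+/n_0)\le C\tau$, which holds in all cases. It follows that

$$\omega:=\phi_{n_+}-\phi_{n_-}\le\frac{C\tau^2}T,\qquad\delta:=\phi_{n_+}-\phi_{n_+-1}\le\frac C{NT}. \tag{5.2}$$

In particular $s_{n_+}\le e^{\omega-K}\le e^{1-K}$. By concavity,

$$s_k\le s_{n_+}e^{-(k-n_+)(1/N-\delta)}\le e^{1-K-(k-n_+)/(2N)}\qquad(k>n_+). \tag{5.3}$$

Consequently $\mathcal S(r)\le CNT^2$.

Below the window we claim that

$$s_k\ge\tfrac12\quad(k<n_0),\qquad s_k\ge T^4\quad(n_0\le k<n_-). \tag{5.4}$$

The first bound holds because $a_k\ge1$. For the second we may assume $n_->n_0$, so that $n>KN$ and $n_+\le2n$. Then (5.2) and (5.1) give

$$\log s_{n_-}\ge K-2,\qquad\log s_{n_0}\ge\frac nN\Big(1-\frac{C\tau}T\Big)-2\ge\frac K2.$$

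Concavity of $\log s_k$ completes the proof of (5.4).

### Upper bound on $\mathcal P(r)$

Take the tangent profile

$$\log g_k=\phi_{n_+}+\delta(k-n_+)-k/N\qquad(k\ge1).$$

By concavity, $g_k\ge s_k$ for all $k$, and $\Lambda:=\exp(\phi_{n_+}-\delta n_+)\ge1$. Moreover $g_k\rho_1^{2k}=\Lambda e^{-k/N'}$ with $N'=N(1+O(1/T))$.

For $k>n_+$ we have $\log(g_k/s_k)\le\delta(k-n_+)$, and $g_k$ satisfies the bound (5.3). Thus (4.3) holds with $m=n_+$, $s'=g$ and $\varepsilon=C/T$.

Split $H_1\cap\mathcal B$ according to the value of $X(f)$, and apply Proposition 4.3 to each piece. Since $4000\varepsilon\le c/\tau$, Lemma 4.2 and (4.2) give

$$\mathcal P(r)\le e^{-N^3}+2e^{N/T^2}\,\mathbb P_g(H_{\rho_1})\prod_{k=1}^{n_+}\frac{g_k}{s_k}. \tag{5.5}$$

Apply (3.2) to the profile $g_k\rho_1^{2k}$, and drop the non-negative terms with $k>n_+$. We have $\Theta(N')=\Theta(N)+O(N/T)$ and $\eta n_+^2\le CN/T^2$. Hence

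$$-\log\Big(\mathbb P_g(H_{\rho_1})\prod_{k=1}^{n_+}\frac{g_k}{s_k}\Big)\ge\sum_{k=1}^{n_+}\log\Big(s_k+(1-e^{-k/N'})\frac{s_k}{g_k}\Big)+\Theta(N)-\frac{CN}T.$$

We compare the sum on the right with $\sum_{k\ge1}\log(s_k+1-q^k)$ in three ranges.

- For $k<n_-$, each term falls short by at most $1/s_k$. By (5.4) the total is $O(N/T^3)$.
- For $n_-\le k\le n_+$, we have $s_k/g_k\ge e^{-\omega}$ and $1-e^{-k/N'}\ge(1-C/T)(1-q^k)$. The total shortfall is $O\big(KN(\omega+1/T)\big)=O(N\tau^3/T)$.
- For $k>n_+$, the missing terms add up to at most $\sum_{k>n_+}s_k\le CNe^{-K}$.

The term $e^{-N^3}$ in (5.5) is negligible, since $\mathcal S(r)\le CNT^2$. Therefore

$$\mathcal P(r)\le\exp\big(-\mathcal S(r)+CN\tau^3/T\big).$$

### Lower bound on $\mathcal P(r)$

Now take $g_k=a_{n_-}^2q^k$ for $k\ge1$, and let $\mathbb Q=\mathbb P_g(\,\cdot\mid H_1)$. By monotonicity, $g_k\ge s_k$ for $k<n_-$ and $g_k\le s_k$ for $k\ge n_-$. Put

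$$s^-_k=\min(s_k,g_k),\qquad W=\sum_{1\le k<n_-}\frac{|c_k|^2}{s_k}.$$

By Corollary 3.3(a) and (5.4),

$$\mathbb E_{\mathbb Q}W\le CT\,(n_0+T^{-4}n_-)\le CN/T^2.$$

By (3.2) we have $\mathbb P_g(H_1)\ge e^{-CNT^2}$, so (4.2) gives $\mathbb Q(\mathcal B^c)=o(1)$. Lemma 4.1 with $v=0$ and Lemma 4.2 give

$$\mathbb Q\big(\mathcal B\cap\{|X(f)|^2>N/T\}\big)\le\exp\Big(-\frac{cN}{\tau T}+\frac N{T^2}\Big)=o(1).$$

Thus, with $\mathbb Q$-probability at least $1/2$, the event $\mathcal B$ holds, $W\le N/T$ and $|X(f)|^2\le N/T$.

The number of vectors $X$ with $\sum X_I\le N/T$ is at most $e^{CN\tau/T}$. So there is one vector $X$ with $|X|^2\le N/T$ for which the event

$$A=H_1\cap\mathcal B\cap\{W\le N/T\}\cap\{X(f)=X\}$$

has $\mathbb Q(A)\ge\frac12e^{-CN\tau/T}$.

The density of $\mathbb P_{s^-}$ with respect to $\mathbb P_g$ is at least $e^{-W}\prod_{1\le k<n_-}g_k/s_k$. Furthermore, by (3.2),

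$$-\log\Big(\mathbb P_g(H_1)\prod_{1\le k<n_-}\frac{g_k}{s_k}\Big)=\sum_{1\le k<n_-}\log\Big(s_k+(1-q^k)\frac{s_k}{g_k}\Big)+\sum_{k\ge n_-}\log(1-q^k+g_k)+\Theta(N).$$

This is at most $\mathcal S(r)$, term by term. Hence $\mathbb P_{s^-}(A)\ge\exp(-\mathcal S(r)-CN\tau/T)$.

We now apply Proposition 4.3 to the pair $s^-\le s$, with $m=n_+$. For $k>n_+$ we have $\log(s_k/s_k^-)\le\omega+\delta(k-n_+)$. Together with (5.3), this gives (4.3) with $\varepsilon=C\tau^2/T$. Also

$$\sum_{k\le n_+}\log(s_k/s^-_k)\le CKN\omega\le CN\tau^3/T.$$

We conclude that

$$\mathcal P(r\rho_1)=\mathbb P_s(H_{\rho_1})\ge\exp\big(-\mathcal S(r)-CN\tau^3/T\big). \tag{5.6}$$

It remains to replace $\mathcal S(r)$ by $\mathcal S(r\rho_1)$. The derivative of $\log(1+(a_k^2-1)q^k)$ with respect to $\log q$ lies between $0$ and $k\min(1,a_k^2q^k)$. Using (2.2) and (5.3),

$$|\mathcal S(r)-\mathcal S(r\rho_1)|\le C\eta n_+^2+CN\cdot N\eta+CT\le CN/T^2.$$

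The map $r\mapsto r\rho_1$ is continuous, tends to 1 as $r\to1$, and changes $N$ by a factor $1+o(1)$. So (5.6) gives the lower bound at every radius close to 1. ∎

## 6 Proof of Theorem 2.3: hyperbolic case

Constants may now depend on $L$. By Theorem 2.1 it is enough to expand $\mathcal S(r)$.

### Reduction to an integral

We have

$$0\le\log(1+s_k)-\log(1-q^k+s_k)\le\min(q^k,a_k^{-2}).$$

Cutting the sum at $k=NT$ shows that these differences add up to $O(N/T)$.

Next, $a_k^2=k^b(1+O(1/k))/\Gamma(L)$. Thus

$$\log s_k=\psi(k/N)+O(1/k),\qquad\psi(y)=Y+b\log y-y,$$

and the terms $O(1/k)$ contribute $O(T)$ in total. The function $\log(1+e^\psi)$ is unimodal with maximum $O(T)$. By (A.1) and (2.2),

$$\mathcal S(r)=N\int_0^\infty\log(1+e^{\psi(y)})\,dy+\frac{\pi^2}6N+O(N/T). \tag{6.1}$$

### Computation of the integral

Let $y_*$ be the larger zero of $\psi$, so that $y_*=Y+b\log y_*$. For $y<y_*$ write $\log(1+e^\psi)=\psi+\log(1+e^{-\psi})$. The first part gives exactly

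$$\int_0^{y_*}\psi\,dy=\frac{y_*^2}2-by_*.$$

On $(0,y_*/2)$ we have $e^{-\psi}\le e^{-Y/3}y^{-b}$. Use $\log(1+x)\le x^\theta/\theta$ with $\theta=\min(1,1/(2b))$. It shows that the integral of $\log(1+e^{-\psi})$ over this range is exponentially small in $Y$.

On $(y_*/2,\infty)$ we have $\psi'=-1+O(1/Y)$. With $u=\psi(y)$, this range contributes

$$(1+O(1/Y))\int_{-\infty}^{\psi(y_*/2)}\log(1+e^{-|u|})\,du=\frac{\pi^2}6+O(1/Y).$$

Substituting in (6.1),

$$\mathcal S(r)=N\Big[\frac{y_*^2}2-by_*+\frac{\pi^2}3+O(1/Y)\Big].$$

Applied to $\psi_+$, formula (A.1) gives $S(r)=N(y_*^2/2-by_*)+O(T)$. This proves (2.3).

Finally, insert $y_*=Y+b\log y_*$ and

$$\log y_*=\log Y+\frac{b\log Y}Y+O\Big(\frac{\log^2Y}{Y^2}\Big).$$

The terms $\pm b^2\log Y$ cancel, and we are left with

$$\frac{y_*^2}2-by_*=\frac{Y^2}2+bY\log Y-bY+\frac{b^2}2(\log Y)^2+O\Big(\frac{\log^2Y}Y\Big).\qquad∎$$

## 7 Proof of Theorem 2.5: transition case

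Here $\Lambda=a_{N_1}^2$, and $n_0\le N_1\le n_+$. By (5.1),

$$|\phi_k-\log\Lambda|\le\frac{C\tau n_+}{NT}\qquad(n_0\le k\le n_+). \tag{7.1}$$

Since $n/N\le\phi_n+1$, it follows that $n_+/N\le K+2+\log\Lambda+C\tau n_+/(NT)$. Hence $n_+\le CN(\tau+\log\Lambda)$.

The function $\phi\mapsto\log(1+(e^\phi-1)q^k)$ has derivative between 0 and 1. We replace $a_k^2$ by $\Lambda$ in (2.1), and estimate the error in three ranges.

- For $k<n_0$ the error is $O(n_0T)=O(N/T^2)$.
- For $n_0\le k\le n_+$ it is $O\big(N\tau(\tau+\log\Lambda)^2/T\big)$, by (7.1).
- For $k>n_+$ both summands lie in $[0,s_k]$, so the error is $O(Ne^{-K})$.

By (A.1),

$$\sum_{k\ge1}\log(1+(\Lambda-1)q^k)=-N\,\mathrm{Li}_2(1-\Lambda)+O(\log\Lambda).$$

Adding (2.2) and applying Theorem 2.1 completes the proof. ∎

## Appendix

We use the Euler–Maclaurin formula only at lowest order. For integrable $G$ of bounded variation on $(0,\infty)$,

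$$\Big|\sum_{k\ge1}G(k/N)-N\int_0^\infty G(y)\,dy\Big|\le\text{total variation of }G. \tag{A.1}$$

**Proposition A.1** (Krishnapur [12]). *In the topology of locally uniform convergence in the unit disk, $F^{(M)}\to F_1$ in law.*

We recall a short proof by the Szegő recursion; compare [11].

*Proof.* Let $\Phi_0=1$ and $\Phi_k=z\Phi_{k-1}+\alpha_k\Phi_{k-1}^*$, where $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$. This recursion is a bijection from $\{|\alpha_k|<1,\ 1\le k\le M\}$ onto the monic polynomials of degree $M$ with all zeros in the unit disk. Its $k$th step has real Jacobian $(1-|\alpha_k|^2)^{k-1}$.

The density $|\Delta|^2$ for the zeros corresponds to Lebesgue measure on the coefficients. So the $\alpha_k$ are independent, with densities $\frac k\pi(1-|\alpha|^2)^{k-1}$.

The ratios $\beta_k=\Phi_k/\Phi_k^*$ satisfy $F^{(M)}=\sqrt M\beta_M$ and

$$\beta_k=\frac{\alpha_k+z\beta_{k-1}}{1+\bar\alpha_kz\beta_{k-1}}.$$

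Hence $|\beta_k|\le|\alpha_k|+|z||\beta_{k-1}|$ in the disk. Since $M\,\mathbb E|\alpha_{M-i}|^2\le i+1$, the family $F^{(M)}$ is tight. The variables $\sqrt M\alpha_{M-i}$ converge jointly to independent standard complex Gaussians, and iterating the recursion identifies the limit as $F_1$. ∎

**Theorem A.2** (Lyons [13, §§6–7]). *For a closed subspace $V\subset\ell^2(\mathbb Z)$, let $\mathbf P^V$ be the determinantal measure whose kernel is the orthogonal projection onto $V$. If $V\subset V'$, then $\mathbf P^{V'}$ stochastically dominates $\mathbf P^V$ with respect to inclusion of subsets.*
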